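\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Implicitization in Arbitrary Codimension}
\author{Claude}
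\date{Autonomous unpublished manuscript}

\begin{abstract}
Tropical elimination predicts the equation of a parametrized hypersurface
from mixed volumes. We show that, in every codimension, mixed volumes determine
to leading order the Hilbert function of the image of a general map of large
degree into a product of projective spaces. This gives the asymptotically optimal
form of Perron's theorem on algebraic relations among polynomials.
\end{abstract}

\maketitle

\section{Introduction}

To implicitize a parametrized variety, one first decides where to look for its
equations and then finds their coefficients by linear algebra. Sturmfels and
Tevelev \cite{ST} carried out the first step for hypersurfaces with generic
parametrizations. Mixed volumes give the tropical variety of the image, and this
gives the Newton polytope of the implicit equation; see also \cite{EK,STY}.
Their formula for the tropical variety holds in all codimensions. In higher
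codimension it yields the Chow polytope \cite{DFS,Fi,RST,STY}, which governs the
equations obtained by projecting onto a hypersurface. Those equations have far
higher degree than necessary. Here we determine, to leading order, the degrees in
which equations exist and the number of equations in each degree.

We work over $\CC$. Let $\bn=(n_1,\dots,n_s)$ have positive entries with sum $n$, and
let $S$ be the $\NN^s$-graded coordinate ring of
$\PP^\bn=\PP^{n_1}\times\dots\times\PP^{n_s}$. Let $X$ be an irreducible projective
variety of dimension $r$, where $1\le r<n$, and put $c=n-r$. Fix big and globally
generated line bundles $L_1,\dots,L_s$ on $X$. A {\em parametrization of degree $D$}
is a tuple $f=(f_1,\dots,f_s)$ with $f_i\in H^0(X,L_i^D)^{n_i+1}$. Its
{\em implicit equations} of degree $k\in\NN^s$ form the space
$$I(f)_k=\{G\in S_k \,:\, G(f)=0\}.$$
The answer depends only on the intersection numbers
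$\delta_\rho=L_1^{\rho_1}\cdots L_s^{\rho_s}$, where $\rho\in\NN^s$ and $|\rho|=r$.
We collect them in a differential operator of order $c$ in variables
$x_1,\dots,x_s$, and we exponentiate it:
\begin{equation}\label{defE}
\sigma=\sum_{\rho\le\bn}\delta_\rho\,\partial^{\,\bn-\rho},
\qquad\qquad
E_\nu(x,\sigma)=\exp(-\sigma)\,\frac{x^\nu}{\nu!}\quad(\nu\in\NN^s).
\end{equation}
Let $\Omega$ be the set of $x\in\RR^s_{>0}$ such that $E_\nu(x,\sigma)>0$ for all
$\nu\le\bn$.

\begin{theorem}\label{main}
Let $D\to\infty$, put $N=D^{r/c}$, and let $k=k(D)$ satisfy $k/N\to x\in\RR^s_{>0}$.
For a general parametrization $f$ of degree $D$,
$$\lim_{D\to\infty}\frac{\dim I(f)_k}{N^n}\;=\;
\begin{cases}E_\bn(x,\sigma)&\text{if }x\in\Omega,\\ 0&\text{otherwise.}\end{cases}$$
If $x$ is not in the closure of $\Omega$, then $I(f)_k=0$ for large $D$.
\end{theorem}

By semicontinuity, {\em every} parametrization has at least this many equations.

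\begin{remark}
Suppose that the entries of $f_i$ are Laurent polynomials with Newton polytope $DP_i$,
where $P_i\subset\RR^r$ is a full-dimensional lattice polytope. Then $X$ is toric and the
$\delta_\rho$ are the mixed volumes of $P_1,\dots,P_s$. For the target $(\PP^1)^n$, the
numbers $\delta_\rho D^r$ are the multiplicities of the push-forwards, in the sense of
\cite{ST}, of the tropicalized image to the coordinate $r$-planes. So the tropical
variety determines the Hilbert function asymptotically.

For $c=1$ the operator $\exp(-\sigma)$ is a translation, and the theorem counts the
multiples of one implicit equation. For $n>2r$ the exponential has two terms, as
the maximal rank principle predicts. The main case is $r+2\le n\le 2r$. There the
image crosses itself, and its multiple points of all orders affect the leading term.
\end{remark}

Perron \cite{Pe} proved that $r+1$ polynomials of degree $D$ in $r$ variables satisfy
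a relation of degree at most $D^r$. Theorem \ref{main} leads to the sharp
statement for any number of polynomials. Let $\xi_{n,c}$ be the largest real root of
the Gould--Hopper polynomial \cite{GH}
$$\sum_{0\le j\le n/c}\frac{(-1)^j\,x^{n-jc}}{j!\,(n-jc)!}.$$

\begin{corollary}\label{perron}
Any $n=r+c$ polynomials of degree at most $D$ in $r$ variables satisfy a nonzero
algebraic relation of degree at most $(\xi_{n,c}+o(1))\,D^{r/c}$ as $D\to\infty$.
For general polynomials, the least degree of a relation is asymptotic to
$\xi_{n,c}\,D^{r/c}$.
\end{corollary}

Counting unknowns and linear conditions gives the constant $(n!/r!)^{1/c}$, which is
about $n$ when $c$ is fixed. The true constant is at most $(c+1)n^{1-1/c}$. For $c=2$
it is $\sqrt2$ times the largest zero of the Hermite polynomial $He_n$.

For curves in $\PP^n$, exact Hilbert functions were found by Hirschowitz \cite{Hi} and by
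Ballico and Ellia \cite{BE}. We know of no earlier determination of the leading term
for parametrized varieties with $r+2\le n\le2r$. The closest work concerns general
subspace arrangements. Hartshorne and Hirschowitz \cite{HH} treated lines, Derksen
\cite{De} found the Hilbert polynomial, and \cite{CCG} studies the Hilbert function.
Bounds on the regularity, including its order of growth, appear in \cite{CT,HHT,OT}. For
disjoint translates of a variety, the method of \cite{BC} applies.

In Section 2 we study the polynomials $E_\nu$. For $(\PP^1)^n$ they are the polynomials
in Shearer's form of the Lov\'asz Local Lemma \cite{Sh,SS}, which also give the dimension
of the common kernel of generic local projectors \cite{HLSZ,SMLM}.
In Section 3 we bound the ideal of a union of many general translates by means of a
differential inequality. Section 4 constructs a parametrization over the Puiseux series
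that breaks into roughly $D^r$ independent pieces of bounded degree. This is in the
spirit of Draisma's tropical approach to secant dimensions \cite{Dr}.
Section 5 contains the proofs of Theorem \ref{main} and Corollary \ref{perron}.
Degeneration by itself only bounds the number of equations from above. To show that the
equations exist, we lift the crossings of the pieces to double points of the
parametrization.

Here is what Theorem \ref{main} says about one family of surfaces.

\begin{example}
Let $\Delta$ be the standard lattice triangle, $P_1=P_2=\Delta$, and $P_3=P_4=-\Delta$.
Consider the surface in $(\PP^1)^4$ whose $i$th coordinate is the ratio of two general
Laurent polynomials with Newton polygon $DP_i$. The mixed area of $P_i$ and $P_j$ is $1$
if $P_i=P_j$ and $2$ otherwise. Eliminating the last coordinate gives an equation of
degree $(2D^2,2D^2,D^2,0)$. On the other hand,
$$E_\bn=x_1x_2x_3x_4-x_1x_2-x_3x_4-2(x_1+x_2)(x_3+x_4)+9,$$
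which restricts to $(x^2-1)(x^2-9)$ on the diagonal. Hence the first equation of
degree $(k,k,k,k)$ appears at $k\sim3D$. Beyond that point there are about
$(k^2-D^2)(k^2-9D^2)$ independent equations. The constant term $9D^4$ is, to leading
order, the number of double points of the surface.
\end{example}

\section{Exponentials of Cycle Classes}

\begin{notation}
We write $e_1,\dots,e_s$ for the unit vectors and $\one$ for their sum. A {\em linear
space of type $\nu$}, denoted $\Lambda_\nu$, is a product of linear subspaces of
dimensions $\nu_1,\dots,\nu_s$. The letter $S$ also stands for the coordinate ring of
such a space. If $U$ is a space of forms, then $U|_Z$ is its image modulo the ideal
of $Z$. The {\em class} of a reduced subscheme $Z$ of pure codimension $c$ is
$[Z]=\sum_{|\gamma|=c}z_\gamma\partial^\gamma$, where $z_\gamma$ is the number of points
in which $Z$ meets a general $\Lambda_\gamma$. Its {\em degree} is $\sum z_\gamma$.

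A choice is {\em very general} if it is a generic point over a countable algebraically
closed field of definition for all earlier choices. Two such choices are conjugate under
an automorphism of $\CC$, so they give the same dimensions.
\end{notation}

In this section $\sigma=\sum_{|\gamma|=c}\sigma_\gamma\partial^\gamma$ is any operator
with nonnegative real coefficients. We define $E_\nu(x,\sigma)$ by \eqref{defE}, and we
put $E_\nu=0$ for $\nu\notin\NN^s$. The generating function
$\sum_\nu E_\nu\zeta^\nu=\exp(x\cdot\zeta-\sum_\gamma\sigma_\gamma\zeta^\gamma)$ gives
\begin{gather}
\partial_iE_\nu=E_{\nu-e_i},\qquad
E_\nu(\lambda x,\lambda^c\sigma)=\lambda^{|\nu|}E_\nu(x,\sigma),\label{appell}\\
\nu_iE_\nu=x_iE_{\nu-e_i}-\sum_\gamma\gamma_i\sigma_\gamma E_{\nu-\gamma}.\label{recur}
\end{gather}

\begin{definition}
Let $\Omega_\nu$ be the set of pairs $(x,\sigma)$ with $x\ge0$ such that
$E_\mu(x,\sigma)>0$ for all $\mu\le\nu$. It is open in the orthant of all pairs.
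Let $E_\nu^+$ be equal to $E_\nu$ on $\Omega_\nu$ and to zero elsewhere.
\end{definition}

\begin{lemma}\label{region}
The regions $\Omega_\nu$ have the following properties.
\begin{enumerate}
\item A pair stays in $\Omega_\nu$ when $x$ increases or $\sigma$ decreases.
\item $E_\nu$ vanishes on $\overline{\Omega}_\nu\setminus\Omega_\nu$. Hence $E^+_\nu$ is
continuous.
\item If $\nu_i\ge1$, then $\Omega_\nu=\Omega_{\nu-e_i}\cap\{E_\nu>0\}$, and $x_i>0$ on
this set.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $E_\mu(x+x',\sigma-\sigma')=\exp(x'\cdot\partial+\sigma')E_\mu(x,\sigma)$. This
and \eqref{appell} give (1). On $\overline\Omega_\nu$, the recurrence \eqref{recur} gives
$0\le\mu_iE_\mu\le x_iE_{\mu-e_i}$ for $e_i\le\mu\le\nu$. So if one $E_\mu$ vanishes,
then so does $E_\nu$. This is (2).

For (3), start at a point of $\Omega_{\nu-e_i}$ with $E_\nu>0$ and increase $x_i$. By
(1) and \eqref{appell}, $E_\nu$ stays positive. For $\mu\le\nu$, the leading coefficient
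of $E_\mu$ in $x_i$ is $E_{\mu-\mu_ie_i}/\mu_i!>0$. Thus the half-line eventually lies
in $\Omega_\nu$, and by (2) it lies there entirely. Finally, $x_i\ge E_{e_i}>0$.
\end{proof}

\begin{example}\label{onefactor}
Let $s=1$ and $\sigma=\partial^c$. Lemma \ref{region} shows that
$\Omega=(\xi_{n,c},\infty)$. At $x=(c+1)n^{1-1/c}$, induction with \eqref{recur} gives
$E_\nu\ge n^{-1/c}E_{\nu-1}>0$ for $1\le\nu\le n$. This proves the bound on $\xi_{n,c}$
stated in the introduction.
\end{example}

\section{Unions of General Translates}

A {\em translate} of a subvariety of $\PP^\nu$ is its image under an element $g$ of
$\prod_i{\rm GL}_{\nu_i+1}$. Our first lemma says that a general translate imposes
at least as many conditions as the linear spaces in its class, up to a bounded shift in
degree.

\begin{lemma}\label{rank}
Let $J$ be a multihomogeneous ideal on $\PP^\nu$, and let $Z\subset\PP^\nu$ be reduced of pure
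codimension $c$, class $\sum z_\gamma\partial^\gamma$, and degree at most $B$. For general
$g$ and general linear spaces,
$$\dim J_{k+B\one}|_{gZ}\;\ge\;\sum_{\gamma\le\nu}z_\gamma\,\dim J_k|_{\Lambda_{\nu-\gamma}}.$$
\end{lemma}

\begin{proof}
After translating $J$, we may assume that the coordinate subspaces are general with
respect to $J_k$. Let $\mathfrak b$ be a monomial initial ideal of the ideal of $Z$. It is
a flat limit of diagonal translates. By semicontinuity, it suffices to bound from below
the image of $J_{k+B\one}$ in $S/\mathfrak b$.

Let $\mathfrak p_1,\mathfrak p_2,\dots$ be the primes of the codimension $c$ components of
the subscheme of $\PP^\nu$ defined by $\mathfrak b$. Let $\mathfrak q_a$ be the
$\mathfrak p_a$-primary component of $\mathfrak b$ and $l_a$ its multiplicity. The
multiplicities of the components of type $\nu-\gamma$ add up to $z_\gamma$.
The ideal $\mathfrak q_a$ is generated by monomials in the variables of $\mathfrak p_a$,
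and exactly $l_a$ monomials $u$ in these variables lie outside it. They have degree
less than $l_a$.

For each $b\ne a$, raise a variable in $\mathfrak p_b\setminus\mathfrak p_a$ to the power
$l_b$. Multiply these powers together, and then multiply by further variables outside
$\mathfrak p_a$. In this way we get a monomial
$v_{a,u}\in\bigcap_{b\neq a}\mathfrak q_b\setminus\mathfrak p_a$ such that $uv_{a,u}$ has
degree $B\one$. Choose $W_a\subset J_k$ mapping isomorphically onto the image of $J_k$ in
$S/\mathfrak p_a$.

Suppose that $\sum_{a,u}uv_{a,u}G_{a,u}\in\mathfrak b$ with $G_{a,u}\in W_a$. Then
$\sum_uuv_{a,u}G_{a,u}\in\mathfrak q_a$ for each $a$. Expand this in the variables of
$\mathfrak p_a$. If $u$ has least degree among those with $G_{a,u}\ne0$, then the
coefficient of $u$ is nonzero, a contradiction. So all $G_{a,u}$ vanish, and the image
has dimension at least $\sum l_a\dim W_a$.
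\end{proof}

The next lemma is a familiar differentiation argument from the theory of generic initial
ideals; see \cite{Gr}. It uses characteristic zero.

\begin{lemma}\label{layers}
Let $U\subset S_k$ be a space of forms on $\PP^\nu$, where $\nu_i\ge1$. Let $H=\{h=0\}$ for
a general $h\in S_{e_i}$, and put $U^{(a)}=\{G:h^aG\in U\}|_H$. Then
$S_{ae_i}\cdot U^{(a)}\subset U|_H$.
\end{lemma}

\begin{proof}
The spaces $\{G:h^aG\in U\}$ form a vector bundle near a general $h$. Given such a $G$
and $h'\in S_{e_i}$, there is therefore a holomorphic family $G_t$ with $G_0=G$ and
$(h+th')^aG_t\in U$. Differentiating at $t=0$ gives
$h^{a-1}(ah'G+h\dot G_0)\in U$. Thus $S_{e_i}\cdot U^{(a)}\subset U^{(a-1)}$, and we
iterate.
\end{proof}

Fix a bound $B$ and an operator $\sigma\ne0$ as in Section 2. Let $N$ run through a
sequence tending to infinity. Suppose that for each $N$ we are given subvarieties
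$Z_1,\dots,Z_m\subset\PP^\bn$ of codimension $c$ and degree at most $B$, such that
\begin{equation}\label{even}
[Z_1]+\dots+[Z_j]=\frac jm\,N^c\sigma+o(N^c)\qquad\text{uniformly for }0\le j\le m.
\end{equation}
In particular, $m$ has order $N^c$. Let $V_j=g_1Z_1\cup\dots\cup g_jZ_j$ for very general
$g_1,\dots,g_m$. For $\nu\le\bn$, let $J_\nu(k,j)$ be the space of forms of degree $k$ on a
very general $\Lambda_\nu$ that vanish on $V_j\cap\Lambda_\nu$.

\begin{theorem}\label{translates}
For each $\nu\le\bn$ we have, uniformly for $k=O(N)$ and $0\le j\le m$,
$$\dim J_\nu(k,j)\;\le\;N^{|\nu|}\Bigl(E_\nu^+\bigl(\tfrac kN,\tfrac jm\sigma\bigr)+o(1)\Bigr).$$
\end{theorem}

\begin{proof}
Write $\hat E_\nu(k)=N^{|\nu|}E_\nu^+(k/N,(j/m)\sigma)$. When this is positive, define the
{\em density} of a subspace $U\subset J_\nu(k,j)$ as $d(U)=\dim U/\hat E_\nu(k)$. We prove
three statements together, by induction on $|\nu|$.
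\begin{itemize}
\item[(a$_\nu$)] The bound in the theorem holds.
\item[(b$_\nu$)] If $\nu_i\ge1$ and $H\subset\Lambda_\nu$ is very general of type
$\nu-e_i$, then $d(U|_H)\ge d(U)-o(1)$.
\item[(c$_\nu$)] For every $i$ and $0\le a=O(N)$, we have
$d(S_{ae_i}\cdot U)\ge d(U)-o(1)$.
\end{itemize}
In (b$_\nu$) and (c$_\nu$), the pair $(k/N,(j/m)\sigma)$ stays in a compact subset of
$\Omega_\nu$, and the errors are uniform over all subspaces $U$. The space $H$ is chosen
after $U$, and $d(U|_H)$ is the density in $J_{\nu-e_i}(k,j)$. All three statements are
trivial for $\nu=0$.

\smallskip
{\em Proof of} (a$_\nu$). For $(x,\tau)$ in a box $[0,C]^s\times[0,1]$, put
$k=\lfloor Nx\rfloor$ and $j=\lfloor m\tau\rfloor$. For very general
$\Lambda_\mu\subset\Lambda_\nu$, define
$$F^N(x,\tau)=\frac{\dim J_\nu(k,j)}{N^{|\nu|}},\qquad
R^N_\mu(x,\tau)=\frac{\dim J_\nu(k,j)|_{\Lambda_\mu}}{N^{|\mu|}}.$$
These functions are uniformly bounded and nonincreasing in $\tau$. We set $R^N_\mu=0$ for
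$\mu\notin\NN^s$. A general linear form vanishes on no component of $V_j\cap\Lambda_\nu$, so
\begin{equation}\label{kstep}
\dim J_\nu(k,j)-\dim J_\nu(k-e_i,j)=\dim J_\nu(k,j)|_{\Lambda_{\nu-e_i}}.
\end{equation}
By Kleiman's theorem \cite{Kl}, $Z'=g_jZ_j\cap\Lambda_\nu$ is empty or of pure codimension
$c$. Its class consists of the terms $z_{j,\gamma}\partial^\gamma$ of $[Z_j]$ with
$\gamma\le\nu$. Multiplying $g_j$ by a very general element of the stabilizer of
$\Lambda_\nu$ keeps it very general. Hence Lemma \ref{rank} applies to $Z'$:
\begin{equation}\label{jstep}
\dim J_\nu(k+B\one,j-1)-\dim J_\nu(k+B\one,j)\ge
\sum_{\gamma\le\nu}z_{j,\gamma}\dim J_\nu(k,j-1)|_{\Lambda_{\nu-\gamma}}.
\end{equation}
The left side is at most the Hilbert function of $Z'$. This is $O(N^{|\nu|-c})$, because
$Z'$ has bounded degree in the Segre embedding \cite{Ch}.

After passing to a subsequence, $F^N$ therefore converges uniformly to a Lipschitz
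function $F$, and each $R^N_\mu$ has a weak-$*$ limit $R_\mu$ in $L^\infty$. It is enough to
show that $F(x,\tau)\le E^+_\nu(x,\tau\sigma)$. We sum \eqref{kstep} and \eqref{jstep} over
intervals. In the second sum, monotonicity in $j$ allows us to use \eqref{even} by partial
summation. In the limit we obtain, almost everywhere,
$$\frac{\partial F}{\partial x_i}=R_{\nu-e_i},\qquad
\frac{\partial F}{\partial\tau}\le-\sum_\gamma\sigma_\gamma R_{\nu-\gamma}.$$
Since $|\gamma|=c$, it follows that
\begin{equation}\label{euler}
\sum_ix_i\frac{\partial F}{\partial x_i}+c\tau\frac{\partial F}{\partial\tau}\;\le\;
\sum_{i:\,\nu_i\ge1}\Bigl(x_iR_{\nu-e_i}-\sum_\gamma\gamma_i\tau\sigma_\gamma R_{\nu-\gamma}\Bigr).
\end{equation}

We claim that the $i$th summand is at most $\nu_iE^+_\nu$, where all polynomials are
evaluated at $(x,\tau\sigma)$. By (a$_{\nu-e_i}$) we have $R_{\nu-e_i}\le E^+_{\nu-e_i}$.
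So the summand is nonpositive outside $\Omega_{\nu-e_i}$. Inside $\Omega_{\nu-e_i}$,
repeated use of (b$_\mu$) for $\mu\le\nu-e_i$ gives
$$\frac{R_{\nu-\gamma}}{E_{\nu-\gamma}}\ge\frac{R_{\nu-e_i}}{E_{\nu-e_i}}
\qquad\text{for }e_i\le\gamma\le\nu.$$
These inequalities survive the weak limit because they are linear in the $R_\mu$. By
\eqref{recur}, the summand is at most $\nu_iE_\nu R_{\nu-e_i}/E_{\nu-e_i}$, and hence at
most $\nu_i\max(E_\nu,0)$. Lemma \ref{region}(3) now proves the claim.

Thus the left side of \eqref{euler} is at most $|\nu|E^+_\nu$. By Fubini's theorem and
\eqref{appell}, for almost all $(x,\tau)$ and almost all $\lambda\in[0,1]$,
$$\frac{d}{d\lambda}F(\lambda x,\lambda^c\tau)\le|\nu|\lambda^{|\nu|-1}E_\nu^+(x,\tau\sigma).$$
Since $F(0,0)=0$, integration gives $F\le E^+_\nu$ almost everywhere. By continuity it
holds everywhere.

\smallskip
{\em Proof of} (b$_\nu$). We may assume that $(k/N,j/m)$ converges to $(x,\tau)$. Fix
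$\eta>0$. By Lemma \ref{region}, there is $a_0\ge0$ such that the segment from
$(x,\tau\sigma)$ to $(x-a_0e_i,\tau\sigma)$ lies in $\Omega_\nu$, and $E_\nu\le\eta$ at its
far end. Put $A=\lfloor a_0N\rfloor$. Filtering $U$ by the order of vanishing along $H$ gives
$$\dim U\le\sum_{a<A}\dim U^{(a)}+\dim J_\nu(k-Ae_i,j).$$
By (a$_\nu$), the last term is at most $(\eta+o(1))N^{|\nu|}$. We have
$U^{(a)}\subset J_{\nu-e_i}(k-ae_i,j)$. So Lemma \ref{layers} and (c$_{\nu-e_i}$) give
$$\dim U^{(a)}\le\bigl(d(U|_H)+o(1)\bigr)\,\hat E_{\nu-e_i}(k-ae_i).$$
By \eqref{appell}, $\sum_{a<A}\hat E_{\nu-e_i}(k-ae_i)\le\hat E_\nu(k)+o(N^{|\nu|})$. Divide
by $\hat E_\nu(k)$ and let $\eta\to0$.

\smallskip
{\em Proof of} (c$_\nu$). If $\nu_i=0$, neither the dimension nor $\hat E_\nu$ changes.
Otherwise put $U_a=S_{ae_i}\cdot U$ and $\hat E_a=\hat E_\nu(k+ae_i)$. The kernel of
$U_a\to U_a|_H$ contains $hU_{a-1}$. By (b$_\nu$) and \eqref{appell},
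$$\dim U_a-\dim U_{a-1}\ge\dim U_a|_H\ge d(U_a)(\hat E_a-\hat E_{a-1})-o(N^{|\nu|-1}).$$
This says that $d(U_a)\ge d(U_{a-1})-o(1/N)$. Now sum over $a$.
\end{proof}

\begin{remark}\label{affine}
Let $s=1$, and suppose that no $Z_j$ lies in the hyperplane at infinity. Then Theorem
\ref{translates} also holds for very general {\em affine} transformations $g_j$. Indeed,
the group was used only to apply Lemma \ref{rank} to $Z'$, which now has no component
at infinity. The affine stabilizer of $\Lambda_\nu$ induces its full affine group. In the
proof of Lemma \ref{rank}, use the reverse lexicographic order with the homogenizing
variable last. That variable is then a nonzerodivisor modulo $\mathfrak b$. So the
subspaces defined by the $\mathfrak p_a$ do not lie at infinity, and an affine
transformation makes them general with respect to $J_k$.
\end{remark}

\section{Breaking a Parametrization into Pieces}

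Let $K$ be the field of complex Puiseux series in $\eps$, let $\cO$ be its valuation ring,
and let $\TT^r=(\CC^*)^r$. We retain $X$ and $L_1,\dots,L_s$ from the introduction.

\begin{definition}
A {\em chart} on $X$ consists of a smooth point $p$, regular parameters $z_1,\dots,z_r$
at $p$, and a substitution $z_l=\eps^{v_l}y_l$ with rational $v_l>0$. Each
$y\in(\cO^*)^r$ then determines a point of $X(K)$. A {\em frame} for a line bundle $M$ on the
chart is a local generator at $p$ times a monomial $\eps^ay^\alpha$. Tensor products are
given the product frames.

Dividing $\phi\in H^0(X,M)\otimes K$ by the frame produces a Puiseux series whose
coefficients are Laurent polynomials in $y$. Given finitely many framed charts $w$, we call
$\phi$ {\em integral} if none of these series involves negative powers of $\eps$. Its
{\em reduction} is the tuple $(\phi_w)$ of their constant terms. For a subspace
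$A\subset H^0(X,M)\otimes K$, let $\overline A$ be the space of reductions of its integral
elements.
\end{definition}

\begin{lemma}\label{reduction}
Let $A\subset\Gamma=H^0(X,M)\otimes K$. Then $\dim_\CC\overline A=\dim_KA$. Consequently,
for any subspace $W\subset\overline\Gamma$,
$$\dim A\le\dim(\overline A\cap W)+(\dim\Gamma-\dim W).$$
\end{lemma}

\begin{proof}
All data are defined over some $\CC((\eps^{1/e}))$. A nonzero section has a nonzero
expansion in each chart. So the integral elements form a lattice over
$\CC[[\eps^{1/e}]]$, and the kernel of reduction is $\eps^{1/e}$ times that lattice.
\end{proof}

\begin{construction}\label{linear}
Choose general sections $\omega_{i0},\dots,\omega_{ir}$ of each $L_i$. For $|\rho|=r$,
the equations $\omega_{ij}=0$, where $1\le i\le s$ and $j<\rho_i$, define $\delta_\rho$
points transversally, by Bertini's theorem. We say that these points have {\em type
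$\rho$}. The other $\omega_{ij}$ do not vanish there. The set $\Pi$ of points of all types
avoids any proper closed subset of $X$ specified in advance.

Put $\tilde\omega_{ij}=\eps^j\omega_{ij}$. At a point $p$ of type $\rho$, take the chart with
parameters $z_{ij}=\omega_{ij}/\omega_{i\rho_i}$, for $j<\rho_i$, and coordinates
$$u_{ij}=\tilde\omega_{ij}/\tilde\omega_{i\rho_i}=\eps^{j-\rho_i}z_{ij}.$$
We also number these coordinates $u_1,\dots,u_r$ and the parameters $z_1,\dots,z_r$. They
fall into $s$ {\em groups} of sizes $\rho_1,\dots,\rho_s$. With the frame
$\tilde\omega_{i\rho_i}$, every $\tilde\omega_{ij}$ is integral. It reduces to $u_{ij}$, $1$,
or $0$ according as $j<\rho_i$, $j=\rho_i$, or $j>\rho_i$.
\end{construction}

We next replace each of these charts by many charts, on which sections of $L_i^D$ can be
prescribed independently. For $\beta\in\NN^r$, let $\cP(\beta)$ be the space of
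polynomials of degree at most $\beta_l$ in each $y_l$. It is the space of sections of
$\cO(\beta)$ on $(\PP^1)^r$.

\begin{proposition}\label{packing}
Fix a large integer $\ell$. For each large $D$ there are charts $w=1,\dots,m$, frames for
the $L_i^D$, and vectors $\beta_{wi}\in\{1,\ell\}^r$ with the following properties.
\begin{enumerate}
\item For each $i$, every element of $\bigoplus_w\cP(\beta_{wi})$ is the reduction of an
integral section of $L_i^D$.
\item Let $\delta_{w,\rho}$ be the intersection numbers of
$\cO(\beta_{w1}),\dots,\cO(\beta_{ws})$. Then
$$\sum_{w\le j}\delta_{w,\rho}=\frac jm\,\delta'_\rho D^r+o(D^r)$$
uniformly in $j$. Here $\delta'_\rho$ is independent of $D$ and tends to $\delta_\rho$ as
$\ell\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with cutoff functions. For each $p\in\Pi$, with parameters $z_l$, choose $\chi_p$
in the semilocal ring of $\Pi$ with $\chi_p(p)=1$, such that $\chi_p$ and all $\chi_pz_l$ are
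regular and vanish to order at least $r+1$ at the other points of $\Pi$.
By Kodaira's lemma \cite[\S2.2]{La}, a power of $L_i$ is ample plus effective, and we may
assume that $\Pi$ avoids the effective part. So there are $b\ge1$ and sections $\psi_i$ of
$L_i^b$, nonzero on $\Pi$, such that all $\psi_i\chi_p$ and $\psi_i\chi_pz_l$ are regular
on $X$. These choices do not depend on $\ell$ or $D$. Assume $\ell>3sb$, and put
$$q=\lceil3sD/\ell\rceil,\qquad D'=D-bq.$$

Let $\theta>0$ be a rational number that is sufficiently small in terms of $D$. Our
charts are the pairs $w=(p,a)$, where $p\in\Pi$ and $a\in\NN^r$ satisfies
$$(\ell+2)\sum_{l\text{ in group }i}(a_l+1)\le D'\qquad\text{for all }i.$$
The coordinates of $(p,a)$ are given by $u_l=\eps^{-\theta a_l}y_l$. Let the $l$th entry
of $\beta_{wi}$ be $\ell$ if $l$ lies in group $i$, and $1$ otherwise.

Fix $i$ and a point $p$ of type $\rho$, and let $\pi_l$ be this entry plus $2$. Let $h_l$
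be the convex function on $\RR_{\ge0}$ with $h_l(0)=0$ and slope $t$ on
$[t\pi_l,(t+1)\pi_l]$ for $t\in\NN$. Put $h(\alpha)=\sum_lh_l(\alpha_l)$. The function
$h(\alpha)-a\cdot\alpha$ attains its minimum $\mu_a\le0$ exactly on the box
$$Q_a=\prod_l\,[a_l\pi_l,(a_l+1)\pi_l].$$
As the frame for $L_i^D$ on $(p,a)$ we take
$\eps^{\theta\mu_a}\,\tilde\omega_{i\rho_i}^{D'}\,\psi_i^q\,\prod_ly_l^{a_l\pi_l+1}$.
For an interior lattice point $\alpha$ of $Q_a$, set
$$\phi_\alpha=\eps^{\theta h(\alpha)}\,\tilde\omega_{i\rho_i}^{D'}\,(\psi_i\chi_p)^q\,u^\alpha.$$
The exponents $\alpha_l$ in group $i$ add up to at most $D'$, and the others add up to at
most $q$. Up to the power of $\eps$ in front, $\phi_\alpha$ is thus a product of $D'$
factors $\tilde\omega_{ij}$ and $q$ factors $\psi_i\chi_p$ or $\psi_i\chi_pu_l$. In
particular it is a regular section of $L_i^D$.

On the chart $(p,a)$ the section $\phi_\alpha$ reduces to
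$\prod_ly_l^{\alpha_l-a_l\pi_l-1}$. These monomials form a basis of $\cP(\beta_{wi})$.
On $(p,a')$ with $a'\ne a$ it reduces to zero, since $\alpha\notin Q_{a'}$. Now consider a
chart at a point $p'\ne p$, of type $\rho'$. There $\tilde\omega_{ij}/\tilde\omega_{i\rho'_i}$
has valuation at least $-\theta D$, while $\chi_p$ and $\chi_pu_l$ have valuation at least
$1-(r+1)\theta D$. For small $\theta$ the reduction is again zero. This proves (1).

There are asymptotically $(D'/(\ell+2))^r/\rho!$ charts at a point of type $\rho$. For each
of them, $\delta_{w,\rho'}$ is the permanent of the matrix in which the row $\beta_{wi}$
is repeated $\rho'_i$ times. It equals $\rho!\,\ell^r+O(\ell^{r-1})$ if $\rho'=\rho$, and it is
$O(\ell^{r-1})$ otherwise. Since $D'/D\to1-3sb/\ell$, this gives (2) for $j=m$. To get it
for all $j$, order the charts so that those at each point of $\Pi$ are evenly spaced.
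\end{proof}

\section{Counting Implicit Equations}

Let $f$ and $f'$ be tuples of Laurent polynomials that define rational maps
$\TT^r\dashrightarrow\PP^\bn$. A {\em regular base point} of $f_i$ is a common zero of its
$n_i+1$ entries at which their differentials are independent. A {\em crossing} of $f$ and
$f'$ is a pair $(y,y')$ at which no $f_i(y)$ or $f'_i(y')$ is zero, $f(y)=f'(y')$ in
$\PP^\bn$, and the images of the two differentials span the tangent space.

Both notions describe common zeros of functions with independent differentials. Suppose
that $f$ and $f'$ are reductions of integral tuples on charts. By Hensel's lemma, their
regular base points and crossings then lift to points of the same kind with coordinates
in $\cO^*$.

\begin{definition}
Let $f_i\in\cP(\beta_i)^{n_i+1}$, where all entries of $\beta_i$ are positive. Let $\cF$ be a
finite list of rational maps $\TT^r\dashrightarrow\PP^\bn$. We write $A_k(f,\cF)$ for the
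space of polynomials in $\cP(\sum k_i\beta_i)$ that
\begin{itemize}
\item vanish to order at least $k_i$ at each regular base point of $f_i$, for all $i$, and
\item vanish at $y$ for each crossing $(y,y')$ of $f$ with a member of $\cF$.
\end{itemize}
\end{definition}

\begin{lemma}\label{onepiece}
Let $V$ be the union of the closures of the images of the maps in $\cF$. Let $d_\rho$ be the
intersection numbers of the $\cO(\beta_i)$. If $f$ and the $\Lambda_\rho$ are very general
and all $k_i$ are large, then
$$\dim A_k(f,\cF)\le\sum_{\rho\le\bn}d_\rho\,\dim I(V\cap\Lambda_\rho)_k+O(|k|^{r-1}),$$
where the ideals are taken on $\Lambda_\rho$. The constants depend only on the $\beta_i$.
\end{lemma}

\begin{proof}
Apply Construction \ref{linear} to $(\PP^1)^r$ and the bundles $\cO(\beta_i)$, with
$\Pi\subset\TT^r$. The dimension of $A=A_k(f,\cF)$ is the same for all $f$ whose coefficients
are algebraically independent over a field of definition of $\cF$, in any algebraically
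closed field. We may therefore compute it over $K$, with
$$f_i=\sum_{j=0}^rc_{ij}\,\tilde\omega_{ij}+\eps^{r+1}f''_i,$$
where the vectors $c_{ij}\in\CC^{n_i+1}$ and the complex tuples $f''_i$ are very general. On
a chart of type $\rho$, the reduction $\bar f_i$ is the general affine linear map
$c_{i\rho_i}+\sum_{j<\rho_i}c_{ij}u_{ij}$.

Choose $b\ge1$ such that for each $p\in\Pi$ some $\chi_p\in\cP(b\sum\beta_i)$ is nonzero at
$p$ and vanishes on the rest of $\Pi$. Since $|\rho|=r$ for every type, $\eps^{br}\chi_p$
reduces to a nonzero constant at $p$ and to zero elsewhere. Multiply it by monomials in the
$\tilde\omega_{ij}$. This shows that the reduction of $\Gamma=\cP(\sum k_i\beta_i)\otimes K$
contains $W=\bigoplus_pW_p$, where $W_p$ consists of the polynomials of degree at most
$k_i-b$ in the $i$th group of variables, for all $i$. Both $\Gamma$ and $W$ have dimension
$\sum_\rho d_\rho k^\rho/\rho!+O(|k|^{r-1})$. By Lemma \ref{reduction}, it remains to bound
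$\overline A\cap W$.

Let $(\phi_p)\in\overline A\cap W$, and let $p$ have type $\rho$. By lifting, $\phi_p$
satisfies both vanishing conditions for $\bar f$. Suppose that $\rho_i>n_i$ for some $i$.
Then $\bar f_i$ has a regular base point, and the variables outside group $i$ are
unconstrained there. Since $\phi_p$ has degree less than $k_i$ in group $i$, it is zero.
Suppose instead that $\rho\le\bn$. Then $\bar f$ identifies $\TT^r$ with the complement of
general hyperplanes in a very general $\Lambda_\rho$. By Kleiman's theorem, the crossings
give a dense subset of $V\cap\Lambda_\rho$. So the homogenization of $\phi_p$ in degree $k$
lies in $I(V\cap\Lambda_\rho)_k$. There are $d_\rho$ points of type $\rho$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\ell$, take the charts of Proposition \ref{packing}, and put
$\sigma'=\sum_{\rho\le\bn}\delta'_\rho\partial^{\bn-\rho}$. Choose very general tuples
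$f^w=(f^w_1,\dots,f^w_s)$ with $f^w_i\in\cP(\beta_{wi})^{n_i+1}$. Let $Y_w\subset\PP^\bn$ be
the closure of the image of $f^w$.

Each $\cP(\beta_{wi})$ separates points. So the condition $f^w(y)=f^w(y')$, for $y\ne y'$,
has codimension $n$. Such pairs form a set of dimension at most $2r-n<r$, and $f^w$ is
birational onto $Y_w$. A general $\Lambda_{\bn-\rho}$ pulls back to an intersection of
$\rho_i$ general members of $|\cO(\beta_{wi})|$, for $i=1,\dots,s$. This intersection misses
the base loci because $\rho_i\le n_i$. Hence
$$[Y_w]=\sum_{\rho\le\bn}\delta_{w,\rho}\,\partial^{\bn-\rho}.$$
Since $N^c=D^r$, the $Y_w$ satisfy \eqref{even} for $\sigma'$. Very general translates of the
$f^w$ are again very general. So Theorem \ref{translates} applies to
$V_j=Y_1\cup\dots\cup Y_j$ itself.

By Proposition \ref{packing}(1), there is an integral parametrization $f$ of degree $D$
over $K$ with reductions $f^w$. Add to it a general complex parametrization multiplied by
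a high power of $\eps$. The reductions do not change, and now $\dim I(f)_k$ takes its
general value.

\smallskip
{\em The upper bound.} Let $G\in I(f)_k$ have coefficients in $\cO$. Setting $\eps=0$ gives
a form that vanishes on every $Y_w$. These forms span a complex vector space of dimension
$\dim I(f)_k$. By Theorem \ref{translates},
\begin{equation}\label{upper}
\dim I(f)_k\le\dim J_\bn(k,m)\le N^n\bigl(E_\bn^+(x,\sigma')+o(1)\bigr).
\end{equation}

\smallskip
{\em The lower bound.} Let $x\in\Omega$. For large $\ell$, Lemma \ref{region} gives
$(x,\tau\sigma')\in\Omega_\bn$ for $0\le\tau\le1$. Let
$$A=\{G(f):G\in S_k\otimes K\}\;\subset\;\Gamma=H^0\bigl(X,\textstyle\bigotimes_iL_i^{k_iD}\bigr)\otimes K.$$
Then $\dim I(f)_k=\dim S_k-\dim A$, so we must bound $\dim A$ from above. Taking products in
Proposition \ref{packing}(1) shows that $\overline\Gamma$ contains
$W=\bigoplus_w\cP(\sum_ik_i\beta_{wi})$. Note that $(DN)^r=N^n$. Asymptotic Riemann--Roch
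for nef line bundles \cite[\S1.4]{La} and Proposition \ref{packing}(2) give
\begin{equation}\label{waste}
\dim\Gamma-\dim W=N^n(\eta+o(1)),\qquad
\eta=\sum_{|\rho|=r}(\delta_\rho-\delta'_\rho)\frac{x^\rho}{\rho!}.
\end{equation}

Let $\phi=G(f)\in A$ be integral. The coefficients of $G$ need not lie in $\cO$. Still,
$\phi$ vanishes to order $k_i$ wherever $f_i$ vanishes. By lifting, $\phi_w$ vanishes to
order $k_i$ at the regular base points of $f^w_i$. Next, let $(y,y')$ be a crossing of $f^w$
and $f^{w'}$, and lift it to $(\tilde y,\tilde y')$. In the frames of the two charts,
$f_i(\tilde y)=\lambda_if_i(\tilde y')$ with $\lambda_i\in\cO^*$. Hence
$\phi(\tilde y)=\lambda^k\phi(\tilde y')$. So $\phi_w(y)=0$ whenever $\phi_{w'}=0$.

Now filter $\overline A\cap W$ by the conditions $\phi_1=\dots=\phi_{w-1}=0$. By the last
paragraph, the $w$th graded piece embeds in $A_k(f^w,\{f^1,\dots,f^{w-1}\})$. We apply
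Lemma \ref{onepiece}, then Theorem \ref{translates} and Proposition \ref{packing}(2):
\begin{align*}
\dim(\overline A\cap W)
&\le\sum_{w=1}^m\sum_{\rho\le\bn}\delta_{w,\rho}\dim J_\rho(k,w-1)+O(mN^{r-1})\\
&\le N^n\Bigl(\int_0^1\sum_{\rho\le\bn}\delta'_\rho\,E_\rho(x,\tau\sigma')\,d\tau+o(1)\Bigr).
\end{align*}
The integrand is $-\frac{d}{d\tau}E_\bn(x,\tau\sigma')$. So the integral equals
$x^\bn/\bn!-E_\bn(x,\sigma')$. With Lemma \ref{reduction} and \eqref{waste}, this gives
\begin{equation}\label{lower}
\dim I(f)_k\ge N^n\bigl(E_\bn(x,\sigma')-\eta-o(1)\bigr).
\end{equation}

Let $D\to\infty$ and then $\ell\to\infty$, so that $\sigma'\to\sigma$ and $\eta\to0$. Since
$E^+_\bn$ is continuous, \eqref{upper} and \eqref{lower} give the limit in the theorem.

Finally, suppose that $x\notin\overline\Omega$, and choose $a>0$ with $x+a\one\notin\Omega$.
The multiples of a nonzero element of $I(f)_k$ would give at least
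$(a^n/\bn!-o(1))N^n$ independent equations of degree $k+\lfloor aN\rfloor\one$. For large
$D$ this contradicts the limit just proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{perron}]
Take $X=\PP^r$, $s=1$, and $L_1=\cO(1)$, so that $\sigma=\partial^c$. Polynomials
$F_1,\dots,F_n$ of degree at most $D$ give the parametrization $(1,F_1,\dots,F_n)$. The first
assertion follows from Theorem \ref{main}, Example \ref{onefactor}, and semicontinuity.

These parametrizations are special, so sharpness needs a different set of charts. We use
the theorem of Alexander and Hirschowitz \cite{AH}: for fixed $\ell$ and large $D$, the map
from polynomials of degree at most $D$ to their $\ell$-jets at any number of general points
has maximal rank. It is thus surjective for
$m=\lfloor\binom{D+r}{r}/\binom{\ell+r}{r}\rfloor$ general points $p_w\in\CC^r$.

Let $F^w:\CC^r\to\CC^n$ be very general polynomial maps of degree $\ell$. For $0\le d\le\ell$,
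choose a polynomial map $\Phi_d$ of degree at most $D$ whose $\ell$-jet at each $p_w$ is the
homogeneous part of degree $d$ of $F^w$. Then $F=\sum_d\eps^{-d}\Phi_d$ satisfies
$$F(p_w+\eps y)=F^w(y)+O(\eps).$$
The images of the $F^w$ have degree $\ell^r$, and they remain very general under very
general affine transformations. By Remark \ref{affine}, the bound \eqref{upper} holds for
$(1,F)$ with
$$\sigma'=\frac{\ell^r}{r!\binom{\ell+r}{r}}\,\partial^c.$$
By semicontinuity it holds for general complex polynomials. Let $\ell\to\infty$ and argue as
at the end of the previous proof. For $x<\xi_{n,c}$ and large $D$, there is no relation of
degree at most $xD^{r/c}$.
\end{proof}

\begin{example}
For a surface in $\PP^4$ given by five general ternary forms of degree $D$, we have
$24E_4=x^4-12x^2+12$. The least degree of a hypersurface containing it is asymptotic to
$\sqrt{6+2\sqrt6}\,D\approx3.301\,D$. Counting conditions gives $\sqrt{12}\,D\approx3.464\,D$,
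and projection to $\PP^3$ gives $D^2$.
\end{example}

\begin{remark}
Theorem \ref{main} gives only the leading term, and it does not locate the last generator
of $I(f)$. For the Laurent polynomial maps without denominators in \cite[\S5]{ST}, with
arbitrary Newton polytopes, it gives only a lower bound on the number of equations. To
treat those maps sharply, one would replace $\PP^\bn$ by an arbitrary toric variety and count
equations supported in a given polytope. Our proof of Theorem \ref{translates} uses the
homogeneity of $\PP^\bn$, and we leave that problem open.
\end{remark}

\end{document}
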